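# Persistent large deviations in equilibrium step fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that the time-averaged sign of the displacement of an equilibrium step stays above a level $s$ is studied analytically. It is proved to decay with an exponent $\theta_l(s)$ that varies continuously from $0$ at $s=-1$ to the persistence exponent $1-\beta$ at $s=1$, where $\beta$ is the growth exponent. Near $s=1$, the difference $1-\beta-\theta_l(s)$ is of exact order $(1-s)^\beta$. Near $s=-1$, $\theta_l(s)$ is asymptotic to $1-\beta$ times the sign-time distribution function and vanishes as $(1+s)^{1-\beta}$. A two-sided version of the probability is shown to have exponent $1-\beta$ for every $s$, which gives $\theta_l(s)+\theta_l(-s)\le1-\beta$. The effect of discrete sampling is included.

## 1. Introduction

First-passage probabilities of extended systems depend on the whole history of a fluctuating quantity. They are hard to calculate even for linear dynamics, because the motion of a single point is not Markovian [1,2]. Steps on crystal surfaces allow such calculations to be compared with experiment, as reviewed by Constantin *et al.* [3].

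The central result for steps is that the persistence probability decays with the exponent $\theta=1-\beta$. Krug *et al.* [4] obtained this from a scaling argument for fractional Brownian motion, and Molchan [5] proved it. After improvements of the error bounds [6], Mönch [7] and Hashorva and Novikov [8] recently showed that the decay is asymptotically a pure power law.

The exponent $\theta$ is the end point of a family $\theta_l(s)$, $-1\le s\le1$, which describes the persistent large deviations introduced by Dornic and Godrèche [9]. This family has been measured for Al/Si(111) and Ag(111) steps [10], and Ref. [3] lists its theory as an open problem. Baldassarri *et al.* [11] solved a model with independent intervals between sign changes. They found
$$\theta_l(s)=\theta F(s),\qquad\text{and hence}\qquad\theta_l(s)+\theta_l(-s)=\theta,\tag{1}$$
where $F$ is the distribution function of the average sign. Smooth processes have been treated in an independent-interval approximation [12], and $F$ has been expanded around $\beta=1/2$ for fractional Brownian motion [13]. For $\beta\ne1/2$ and $-1<s<1$, we know of no proof even that $\theta_l(s)$ exists.

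In this paper we extend the relation $\theta=1-\beta$ to the whole family. We prove existence and continuity, determine the behavior at both ends, and find an exact two-sided law valid for all $s$. For steps, the first relation in (1) turns out to be asymptotically exact near $s=-1$, while both relations fail near $s=1$.

Section 2 defines the probabilities, and section 3 describes the model and the methods. The results are stated and proved in section 4 and discussed in section 5.

## 2. Persistence and persistent large deviations

Let $h(x,t)$ be the position of an equilibrium step, and put $X(t)=h(x,t_0+t)-h(x,t_0)$ for all real $t$. Let $r(t)=\operatorname{sign}X(t)$, with $\operatorname{sign}0=+1$. Taking the sampling interval as the unit of time, the *probability of persistent large deviations* is
$$P(n,s)=\mathbb P\Big\{\frac1k\sum_{j=1}^k r(j)\ge s\ \text{ for }k=1,\dots,n\Big\}.\tag{2}$$
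For $s=1$ this is the ordinary persistence probability. Fixing the initial sign, as in Ref. [3], changes it by at most a factor of two.

The continuous-time average sign is $r_{av}(t)=t^{-1}\int_0^t r(t')\,dt'$. By self-similarity, the *sign-time distribution* $F(s)=\mathbb P\{r_{av}(t)<s\}$ does not depend on $t$.

We also consider the *two-sided probability*
$$\Pi(T,s)=\mathbb P\Big\{\int_0^t[r(t')-s]\,dt'\ge-1\ \text{ for all }|t|\le T\Big\}.\tag{3}$$
Up to a short-time cutoff, this requires the average sign to stay above $s$ in the future and below $s$ in the past.

## 3. Models and analytic methods

We treat an isolated step of infinite length. Its Fourier modes are independent Ornstein–Uhlenbeck processes, with variance proportional to $q^{-2}$ and relaxation rate $\nu|q|^z$. Here $z=2$ for attachment–detachment kinetics and $z=4$ for step-edge diffusion [3]. Therefore
$$\mathbb E[X(t)-X(t')]^2\propto\int\frac{1-e^{-\nu|q|^z|t-t'|}}{q^2}\,dq\propto|t-t'|^{2\beta},\qquad\beta=\frac1{2z}.$$
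So $X$ is a fractional Brownian motion with $\beta=1/4$ or $1/8$. We allow any $0<\beta\le1/2$, normalize $\mathbb EX(1)^2=1$, and write $\theta=1-\beta$. The letters $c,K$ denote positive constants that may change from line to line. They depend only on $\beta$ unless stated otherwise.

The process $Z(u)=e^{-\beta u}X(e^u)$ is stationary, with covariance
$$C(u)=\cosh\beta u-\tfrac12\big|2\sinh\tfrac u2\big|^{2\beta}=\tfrac12e^{-\beta|u|}+\tfrac12\sum_{j\ge1}\Big|\binom{2\beta}{j}\Big|e^{-(j-\beta)|u|}.$$
Thus $C>0$, and
$$|C(u)-C(v)|\le K|u-v|^{2\beta}e^{-\beta|u|}\qquad(|u-v|\le1).\tag{4}$$
The spectral density $f$ is a sum of Lorentzians. It is positive and continuous, and $f(\omega)\sim c|\omega|^{-1-2\beta}$ at infinity.

### 3.1 Known results

An event is *increasing* if it is preserved when the path is raised. Inequalities published for Gaussian vectors are extended to continuous paths by approximation on dense grids.

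**(A) Persistence.** The probability $Q(n)=\mathbb P\{Z\ge0\text{ on }[0,n]\}$ satisfies $Q(n)\sim ce^{-\theta n}$ [8, Corollary 1.2].

**(B) Positive correlations.** Increasing events of a Gaussian process with nonnegative covariance are positively correlated [14]. This applies to $Z$ and, since $2\beta\le1$, to $X$ on the whole line. It remains true for $Z$ conditioned to be nonnegative on an interval, because the inverse covariance matrices have nonpositive off-diagonal entries ([15]; see section 3.1 of [7]).

**(C) Shifts.** Let $g$ have finite Cameron–Martin norm $\|g\|$, and let $W(g)$ be the associated Gaussian variable, of variance $\|g\|^2$. For any event $\mathcal E$ [16],
$$\mathbb P\{Z+g\in\mathcal E\}=\mathbb E\big[e^{W(g)-\|g\|^2/2};\,\mathcal E\big].\tag{5}$$
The Cauchy–Schwarz and Hölder inequalities give, for $0<\gamma<1$,
$$\mathbb P(\mathcal E)^2\le e^{\|g\|^2}\,\mathbb P\{Z+g\in\mathcal E\}\,\mathbb P\{Z-g\in\mathcal E\},\tag{6}$$
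$$\mathbb P\{Z+g\in\mathcal E\}\le e^{\|g\|^2/(2\gamma)}\,\mathbb P(\mathcal E)^{1-\gamma}.\tag{7}$$
The same formulas hold for $X$. By (7), shifts of bounded norm do not change decay exponents, an idea used in Refs. [5,17]. Since $\|g\|^2\propto\int|\hat g|^2/f$ for $Z$, a smooth compactly supported $\psi$ has $\|\psi(\cdot/\rho)\|\le K_\psi\rho^{-\beta}$ for $\rho\le1$.

**(D) Decoupling.** For every $\kappa>1$ there is a $d$ such that
$$\mathbb P\Big(\bigcap_i\mathcal E_i\Big)\le\prod_i\mathbb P(\mathcal E_i)^{1/\kappa}\tag{8}$$
whenever the $\mathcal E_i$ are determined by $Z$ on intervals at mutual distances at least $d$.

By Theorem 1 of Chen, Dafnis and Paouris [18], (8) holds if $\operatorname{Var}\sum_i\ell_i\le\kappa\sum_i\operatorname{Var}\ell_i$ for all linear forms $\ell_i$ of $Z$ on the respective intervals. To check this, take a smooth positive definite $\phi$ supported in $[-1,1]$ with $\phi(0)=1$. Under the covariance $C(u)\phi(u/d)$ the $\ell_i$ are independent. Its spectral density $f_d$ is the convolution of $f$ with a rapidly decaying probability density of width $1/d$. The ratio $f(\omega-x)/f(\omega)$ is at most $K(1+|x|)^{2}$ and tends to $1$ uniformly in $\omega$ as $x\to0$. Hence $f_d/f\to1$ uniformly, which gives the variance inequality for large $d$.

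### 3.2 Estimates under sign constraints

Call an event $\Omega$ *admissible* if it is increasing, has positive probability, and depends on $Z$ only through $\min(Z,0)$. Finite intersections of admissible events are admissible. So is $\{Z+g\in\Omega\}$ for continuous $g\ge0$. The estimates below are uniform over all admissible $\Omega$, however small their probability.

For real $k$, let $J_k=[k,k+1]$ and $b_k=b(\cdot-k)$. Here $b$ is smooth, $0\le b\le1$, $b=1$ on $[-2,3]$, and $b=0$ outside $[-3,4]$.

**Lemma 1.** *Let $\Omega$ be admissible.*

*(a) There is an event $\hat\Omega\supset\Omega$, unchanged by adding continuous functions supported in $[k-2,k+3]$, with $\mathbb P(\hat\Omega)\le K\mathbb P(\Omega)$.*

*(b) For continuous $g\ge0$, $\ \mathbb P\{Z+g\in\Omega\}\le\exp\big(K\sum_{j\in\mathbb Z}\max_{J_j}g\big)\mathbb P(\Omega)$.*

*(c) Let $\Omega'\subset\Omega$, and let $D\ge0$ be a functional of $Z$ unchanged by adding multiples of $b_k$. If $Z\in\Omega$ implies $Z+Db_k\in\Omega'$, then*
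$$\mathbb P(\Omega'\mid\Omega)\ge1-K\,\mathbb E[D^2\mid\Omega]^{1/2}.$$

For pure barrier events, a bound similar to (b) is Lemma 2.2 of Ref. [8].

*Proof.* (a) Take $\hat\Omega=\bigcup_{\lambda>0}\{Z+\lambda b_k\in\Omega\}$, which is increasing and has the stated invariance. If $Z\ge0$ on the support of $b_k$, adding $\lambda b_k$ does not change $\min(Z,0)$. Hence $\hat\Omega\cap\{Z\ge0\text{ on }[k-3,k+4]\}\subset\Omega$, and (B) gives $\mathbb P(\hat\Omega)Q(7)\le\mathbb P(\Omega)$.

(b) By (a) and (5),
$$\mathbb E[e^{W(b_k)}\mid\Omega]\le K.\tag{9}$$
For $0\le\lambda\le1$, (5), (9) and Jensen's inequality give $\mathbb P\{Z+\lambda b_k\in\Omega\}\le e^{K\lambda}\mathbb P(\Omega)$. For $\lambda>1$ this follows from (a). The shifted events are admissible, so the bound can be iterated along $\sum_j(\max_{J_j}g)\,b_j\ge g$. If the sum in (b) is finite, this series converges in norm, and (5) permits passage to the limit.

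(c) Write $Z=Z'+\xi b_k/\|b\|$, where $\xi=W(b_k)/\|b\|$ is a standard Gaussian independent of $Z'$. Given $Z'$, the value of $D$ is fixed and $\Omega$ is a half-line in $\xi$ with some left end $a$. The event $\Omega'$ contains $\{\xi>a+\|b\|D\}$. With $\varphi$ the Gaussian density and $a_+=\max(a,0)$,
$$\mathbb P(\Omega\setminus\Omega'\mid Z')\le\|b\|D\,\varphi(a_+)=\|b\|D\,\mathbb E[\xi_+\mathbf 1_\Omega\mid Z'].$$
Now average and apply Cauchy–Schwarz, using $\mathbb E[\xi_+^2\mid\Omega]\le K$ from (9). ∎

Let $m_k$ be the minimum of $Z$ on $J_k$ and $\tau_k$ its leftmost location. Define
$$\mathcal N_t(x)=\{Z(t)<m_k+x\},\qquad V_k(x)=\operatorname{Leb}\{t\in J_k:Z(t)<m_k+x\}.$$

**Lemma 2.** *For admissible $\Omega$ and $x>0$, $\ \mathbb E[V_k(x)\mid\Omega]\le Kx^{1/\beta}$.*

*Proof.* By Lemma 1(a) it suffices to bound $v(x)=\mathbb E[V_k(x)\mid\hat\Omega]$. Let $x\le1$ and $\rho=x^{1/\beta}$. Fix a smooth $\psi$ supported in $[-1,1]$ with $0\le\psi\le1=\psi(0)$. For $t\in J_k$, the function $g=x\psi((\cdot-t)/\rho)$ has $\|g\|\le K$, and adding $\pm g$ leaves $\hat\Omega$ unchanged.

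If $Z+g\in\mathcal N_t(x)$, then $Z(t)<Z(u)+g(u)$ for all $u\in J_k$, so $|\tau_k-t|<\rho$. If $Z-g\in\mathcal N_t(x)$, then $Z\in\mathcal N_t(2x)$. Thus (6) gives
$$\mathbb P(\mathcal N_t(x)\mid\hat\Omega)^2\le K\,\mathbb P(|\tau_k-t|<\rho\mid\hat\Omega)\,\mathbb P(\mathcal N_t(2x)\mid\hat\Omega).$$
Take square roots, integrate over $t$ and use Cauchy–Schwarz. This gives $v(x)^2\le K\rho\,v(2x)$.

The ratio $w(x)=v(x)/x^{1/\beta}$ therefore obeys $w(x)^2\le K_1w(2x)$ for $x\le1$, and $w(x)\le1$ for $x\ge1$. Induction over dyadic ranges of $x$ yields $w\le\max(K_1,1)$. ∎

Let $O_\eta(t)$ be the oscillation (maximum minus minimum) of $Z$ on $[t-\eta,t+\eta]$.

**Lemma 3.** *For admissible $\Omega$ and $0<\eta\le1/4$,*
$$\mathbb E[O_\eta(\tau_k)^2\mid\Omega]\le K\eta^{2\beta},\qquad\mathbb E\big[\max_{t\in J_k}O_\eta(t)^2\mid\Omega\big]\le K\eta^{2\beta}\ln(1/\eta).$$

*Proof.* Let $t\in J_k$, $u,u'\in[t-2\eta,t+2\eta]$ and $\sigma=|u-u'|^\beta$. The increment $\Delta=Z(u)-Z(u')$ equals $W(R)$ with $R=C(\cdot-u)-C(\cdot-u')$. By (4), $\|R\|^2\le K\sigma^2$ and $|R|\le K\sigma^2e^{-\beta|\cdot-k|}$. Chernoff's bound and (5), with $\lambda=c\,y/\sigma$, give for $y>0$
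$$\mathbb P(\mathcal E,\ \Delta>y\sigma)\le e^{-cy^2}\,\mathbb P\{Z+\lambda R\in\mathcal E\}.$$

Take $\mathcal E=\Omega\cap\mathcal N_t(x)$. Then $Z+\lambda R\in\mathcal E$ implies $Z\in\Omega_y\cap\mathcal N_t(x+Ky\eta^\beta)$, where
$$\Omega_y=\{Z+Ky\,e^{-\beta|\cdot-k|}\in\Omega\}.$$
This event is admissible and does not depend on $t$. By Lemma 1(b), $\mathbb P(\Omega_y)\le e^{Ky}\mathbb P(\Omega)$. Integrating over $t$ with $u-t$ and $u'-t$ fixed, and applying Lemma 2 to $\Omega_y$, we get
$$\int_{J_k}\mathbb P\big(\mathcal N_t(x),\,|\Delta|>y\sigma\mid\Omega\big)\,dt\le Ke^{-cy^2+Ky}(x+y\eta^\beta)^{1/\beta}.$$

Let $j\ge1$ and $y_l=c_0\,j\,2^{l\beta/2}$, with $c_0$ a small constant. Suppose $O_{2\eta}(t)>j\eta^\beta$. By dyadic chaining, for some $l\ge0$ one of the $2^l$ equal subintervals of $[t-2\eta,t+2\eta]$ has $|\Delta|>y_l\sigma$. Summing over all these subintervals gives
$$\int_{J_k}\mathbb P\big(\mathcal N_t((j+2)\eta^\beta),\ O_{2\eta}(t)>j\eta^\beta\mid\Omega\big)\,dt\le K\eta\,e^{-cj^2}.\tag{10}$$

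If $O_\eta(\tau_k)>i\eta^\beta$ for an integer $i\ge1$, the event in (10) occurs, with some integer $j\ge i$, at every $t\in J_k$ within $\eta$ of $\tau_k$. These $t$ have measure at least $\eta$. Hence $\mathbb P(O_\eta(\tau_k)>i\eta^\beta\mid\Omega)\le Ke^{-ci^2}$, which proves the first bound.

With $\mathcal E=\Omega$, the same chaining gives $\mathbb P(O_{2\eta}(t)>j\eta^\beta\mid\Omega)\le Ke^{-cj^2}$ for each $t$. A union bound over a grid of spacing $\eta$ proves the second bound. ∎

## 4. Analytic results

**Theorem.** *Let $0<\beta\le1/2$.*

*(i) For every $s\in[-1,1]$, $P(n,s)=n^{-\theta_l(s)+o(1)}$. The function $\theta_l$ is continuous and nondecreasing, with $\theta_l(-1)=0$ and $\theta_l(1)=1-\beta$.*

*(ii) For all $s\in[-1,1]$,*
$$c\,(1-s)^\beta\le1-\beta-\theta_l(s)\le K(1-s)^\beta.$$

*(iii) There is a constant $F_0\in(0,\infty)$ such that, as $s\to-1$,*
$$\theta_l(s)\sim(1-\beta)F(s)\sim(1-\beta)F_0\,(1+s)^{1-\beta}.$$

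*(iv) For $-1<s<1$, $\ \Pi(T,s)=T^{-(1-\beta)+o(1)}$, and*
$$\theta_l(s)+\theta_l(-s)\le1-\beta.$$

We first work in continuous time. Section 4.5 shows that the exponent obtained there is also that of the sampled probability (2).

### 4.1 Existence and continuity of the exponents

Put $p=(1+s)/2$ and $A(t)=\operatorname{Leb}\{0<t'\le t:X(t')\ge0\}$. The fraction of time spent on the positive side,
$$Y(u)=e^{-u}A(e^u)=\int_{-\infty}^ue^{v-u}\,\mathbf 1\{Z(v)\ge0\}\,dv,$$
is stationary in $u$. Let $E_p[a,b]=\{Y\ge p\text{ on }[a,b]\}$.

For $0<p<1$, the event $E_p[0,n]$ contains $\{Z\ge0\text{ on }[\ln(1-p),n]\}$ and is admissible. By (B), its probability is supermultiplicative in $n$. The usual subadditivity argument gives
$$\Theta(p)=\lim_{n\to\infty}\frac{-\ln\mathbb P(E_p[0,n])}{n}=\inf_{n>0}\frac{-\ln\mathbb P(E_p[0,n])}{n}\in[0,\theta].\tag{11}$$
Clearly $\Theta$ is nondecreasing.

To prove continuity, let $p'=pe^\eta<1$ with $\eta$ small. We raise the level from $p$ to $p'$ one block at a time. For $j=0,\dots,n$, put $\Omega_j=E_p[0,n+1]\cap E_{p'}[0,j]$. For $j<n$, let $D=\max_{t\in J_j}O_\eta(t)$. We claim that $Z\in\Omega_j$ implies $\tilde Z=Z+Db_j\in\Omega_{j+1}$.

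Let $\tilde Y\ge Y$ be the fraction corresponding to $\tilde Z$. If $u\in J_j$ and $\tilde Z(u)<0$, then $Z<0$ on $[u,u+\eta]$. Hence
$$\tilde Y(u)\ge Y(u)=e^\eta Y(u+\eta)\ge p'.$$
On intervals where $\tilde Z\ge0$, the continuous function $\tilde Y$ is nondecreasing. Since also $\tilde Y(j)\ge p'$, the claim follows.

Lemmas 1(c) and 3 give $\mathbb P(\Omega_{j+1}\mid\Omega_j)\ge1-K\eta^\beta\sqrt{\ln(1/\eta)}$. By (B), $\mathbb P(\Omega_0)\ge\mathbb P(E_p[0,n+1])\,\mathbb P\{Y(0)\ge p'\}$. Therefore
$$0\le\Theta(pe^\eta)-\Theta(p)\le K\eta^\beta\sqrt{\ln(1/\eta)}.$$
So $\Theta$ is continuous on $(0,1)$. The next two subsections give the limits $\Theta(1^-)=\theta$ and $\Theta(0^+)=0$.

### 4.2 The exponents near $s=1$

Let $B_k(\epsilon)$ be the event that $Z$ is negative on a subset of $J_k$ of measure at most $\epsilon$. We first show that
$$\mathbb P(m_k<0\mid\Omega)\le K\epsilon^\beta\qquad\text{for every admissible }\Omega\subset B_k(\epsilon).\tag{12}$$
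We may assume $\epsilon\le1/8$. On $B_k(\epsilon)$, some point within $2\epsilon$ of $\tau_k$ has $Z\ge0$. Hence $m_k\ge-D$ with $D=O_{2\epsilon}(\tau_k)$. Lemma 1(c), with $\Omega'=\Omega\cap\{m_k\ge0\}$, and Lemma 3 give (12).

Now let $p=1-\epsilon$ with $\epsilon$ small. From $1-Y(u)=\int_{-\infty}^ue^{v-u}\mathbf 1\{Z(v)<0\}\,dv$ we have
$$\{Z\ge0\text{ on }[\ln\tfrac\epsilon2,0]\}\cap\bigcap_{k=0}^{n-1}B_k(\epsilon/6)\ \subset\ E_p[0,n]\ \subset\ \bigcap_{k=0}^{n-1}B_k(e\epsilon).\tag{13}$$
Apply (12) successively to $\Omega=E_p[0,n]\cap\{m_0,\dots,m_{k-1}\ge0\}$. This gives $Q(n)\ge(1-K\epsilon^\beta)^n\,\mathbb P(E_p[0,n])$, and hence
$$\theta-\Theta(1-\epsilon)\le K\epsilon^\beta.$$

For the opposite bound, we lower the barrier and then restore the sign constraints. The probability $Q_\delta(n)=\mathbb P\{Z\ge-\delta\text{ on }[0,n]\}$ is log-concave in $\delta$ by Prékopa's theorem [19]. Choose $\delta_0$ with $Q_{\delta_0}(1)\ge e^{-\theta/2}$, so that $Q_{\delta_0}(n)\ge e^{-\theta n/2}$ by (B). For $0\le\delta\le\delta_0$,
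$$Q_\delta(n)\ge Q(n)^{1-\delta/\delta_0}\,e^{-n\theta\delta/(2\delta_0)}.\tag{14}$$

Take $\delta=\gamma\epsilon^\beta$, with $\gamma$ to be chosen, and set
$$\Omega_j=\{Z\ge-\delta\text{ on }[0,n]\}\cap\bigcap_{k=0}^{j-1}B_k(\epsilon/6),\qquad D=\delta\,\mathbf 1\{V_j(\delta)>\epsilon/6\}.$$
Let $Z\in\Omega_j$. If $D=0$, then $Z\in B_j(\epsilon/6)$, because $Z(u)<0$ implies $Z(u)<m_j+\delta$. If $D=\delta$, then $Z+Db_j\ge0$ on $J_j$. In both cases $Z+Db_j\in\Omega_{j+1}$.

Lemma 2 and Markov's inequality give $\mathbb E[D^2\mid\Omega_j]\le K\delta^2\gamma^{1/\beta}$. By Lemma 1(c), $\mathbb P(\Omega_n)\ge(1-K\gamma^{1/(2\beta)}\delta)^nQ_\delta(n)$. Combining this with (13), (14) and (B),
$$\Theta(1-\epsilon)\le\theta-\frac{\theta\delta}{2\delta_0}+K\gamma^{1/(2\beta)}\delta.$$
A small fixed $\gamma$ gives $\theta-\Theta(1-\epsilon)\ge c\epsilon^\beta$. Both bounds extend to all $\epsilon\le1$ because $\Theta$ is monotone and bounded. This proves (ii).

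### 4.3 The exponents near $s=-1$

Write $\Phi(p)=F(2p-1)=\mathbb P\{A(t)<pt\}$. We use the symmetry $X\to-X$ and the fact that the zeros of $X$ have measure zero.

*The sign-time distribution.* That $\Phi(p)$ behaves as $p^\theta$ is expected from Refs. [5,13]. We need a sharp form of this statement. The admissible event
$$\Gamma_n=\big\{\operatorname{Leb}\{0<t\le e^n:X(t)<0\}<1\big\}$$
has probability $\Phi(e^{-n})$. It is contained in $B_k(e^{-k})$ whenever $k+1\le n$. Covering $[a,n]$ by unit blocks and summing (12), we find
$$\mathbb P(Z<0\text{ somewhere on }[a,n]\mid\Gamma_n)\le Ke^{-\beta a}\qquad(n\ge a+1).\tag{15}$$
On $\{Z\ge0\text{ on }[a,n]\}$, the events $\Gamma_n$ and $\Gamma_a$ coincide. Hence
$$(1-Ke^{-\beta a})\,\Phi(e^{-n})\le Q(n-a)\,\mathbb P(\Gamma_a\mid Z\ge0\text{ on }[a,n])\le\Phi(e^{-n}).$$
By the conditional form of (B), the conditional probability is nondecreasing in $n$, so it has a positive limit. By (A), $e^{\theta n}$ times the middle expression has a finite positive limit. Letting $a\to\infty$ shows that
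$$\Phi(p)\sim c\,p^\theta\qquad(p\to0).\tag{16}$$

*Upper bound on $\Theta$.* Fix $\zeta>0$. Put $t_j=e^{j\zeta}$ and $U_j=\{A(t_j)<pt_{j+1}\}$. If $A(t)<pt$ for some $t\in[t_j,t_{j+1}]$, then $U_j$ occurs. Also, $\{A(t_j)<pt_j\}\subset U_{j-1}\cap U_j$. Therefore
$$1-\mathbb P(E_p[0,N\zeta])\le\mathbb P(U_0)+\sum_{j=1}^N\mathbb P(U_j\setminus U_{j-1})\le\Phi(pe^\zeta)+N[\Phi(pe^\zeta)-\Phi(p)].$$
By (11) and (16),
$$\limsup_{p\to0}\frac{\Theta(p)}{\Phi(p)}\le\frac{e^{\theta\zeta}+N(e^{\theta\zeta}-1)}{N\zeta}.$$
The right side tends to $\theta$ as $N\to\infty$ and then $\zeta\to0$.

*Lower bound on $\Theta$.* Fix $\zeta,a,m>0$ and $1<\kappa\le4/3$, with $d$ as in (8). Let $\ell=\ln(1/p)$ and
$$G_j=\{pt_{j-1}\le A(t_j)<pt_j,\ \ X\le0\text{ on }[e^apt_j,\,t_j]\}.$$
Rescaling and reflecting (15), and using (16), gives
$$\mathbb P(G_j)\ge(w+o(1))\,\Phi(p),\qquad w=1-e^{-\theta\zeta}-Ke^{-\beta a}.$$
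We take $a$ large enough that $w>0$.

Let $i<j$. If $t_i\ge e^apt_j$, then on $G_j$ we have $A(t_i)=A(t_j)\ge pt_i$, so $\mathbb P(G_i\cap G_j)=0$. Otherwise, $G_i\cap G_j$ forces $Z\le0$ on two disjoint intervals of length $\ell-a$. After shortening them by $d$, (8) and (A) give
$$\mathbb P(G_i\cap G_j)\le Q(\ell-a-d)^{2/\kappa}=O(p^{3\theta/2}).$$
With $N=\lceil m\ell/\zeta\rceil$, Bonferroni's inequality yields $\mathbb P\big(\bigcup_{j=1}^NG_j\big)\ge(w+o(1))N\Phi(p)$.

This union is contained in
$$\mathcal U=\bigcup_{j=1}^N\{A(t_j)-A(\zeta p)<pt_j\}.$$
The event $\mathcal U$ depends only on $Z$ in $[\ln(\zeta p),N\zeta]$. It is incompatible with $E_{(1+\zeta)p}[0,N\zeta]$, since $A(\zeta p)\le\zeta pt_j$.

Translate $\mathcal U$ by multiples of $\Lambda=N\zeta-\ln(\zeta p)+d=(m+1)\ell+O(1)$. Applying (8) to the complements of the translates gives
$$\mathbb P(E_{(1+\zeta)p}[0,n\Lambda])\le(1-\mathbb P(\mathcal U))^{n/\kappa}.$$
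Thus $\Theta((1+\zeta)p)\ge\mathbb P(\mathcal U)/(\kappa\Lambda)$. Using (16) once more,
$$\liminf_{p\to0}\frac{\Theta(p)}{\Phi(p)}\ge\frac{m}{m+1}\,\frac{w}{\kappa\zeta(1+\zeta)^\theta}.$$
Let $a,m\to\infty$ and $\kappa\to1$, and then $\zeta\to0$. The right side tends to $\theta$, which proves (iii).

### 4.4 Two-sided persistence

Fix $-1<s<1$. In this subsection constants may depend on $s$. The argument counts minimizers over all reference levels. It is modelled on Molchan's use of the convex minorant for integrated fractional Brownian motion [20].

Let
$$I_y(t)=\int_0^t[\operatorname{sign}(X(t')-y)-s]\,dt',$$
and let $t_y[a,b]$ be the leftmost minimizer of $I_y$ on $[a,b]$. At an interior minimizer $X=y$, since $I_y$ is strictly monotone near any other point.

By scaling,
$$\int dy\;\mathbb P\{t_y[0,3T]\in[T,2T)\}=c_sT^\beta.$$
The constant $c_s$ is at most the mean range of $X$ on $[1,2]$, so it is finite. It is also positive. Indeed, $|X(t)-t|<0.1$ on $[0,3]$ with positive probability, and then $t_y[0,3]\in[1,2)$ for all $y\in[1.2,1.8]$.

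The function $\mu(a,b)=\int dy\,\mathbb P\{t_y[-a,b]\in[0,1)\}$ is nonincreasing in $a,b\ge1$. For integer $T$, stationarity of increments and translation invariance of $dy$ give $c_sT^\beta=\sum_{j=T}^{2T-1}\mu(j,3T-j)$. It follows that
$$cT^{-\theta}\le\mu(T,T)\le KT^{-\theta}.\tag{17}$$

It remains to pass from an average over levels to the level $0$. Let $\chi$ be smooth, odd and nondecreasing, with $\chi(t)=1$ for $t\ge1$. Its Cameron–Martin norm for $X$ is finite, since $\|\chi\|^2\propto\int|\widehat{\chi'}(\omega)|^2|\omega|^{2\beta-1}d\omega$. Define
$$M=(\ln T)^{1/\beta},\qquad g_T(t)=\chi(t/M)\ln T.\tag{18}$$
By scaling, $\|g_T\|=\|\chi\|$.

Let $\mathcal G_T$ be the event that $X$ oscillates by less than $\frac14\ln T$ on every subinterval of $[-T,T]$ of length $2$. It fails with probability at most $KTe^{-c\ln^2T}$. From now on we write $t_y=t_y[-T,T]$.

*Lower bound on $\Pi$.* If $t_y\in[0,1)$, then $|y|\le\max_{[0,1]}|X|$. So levels $|y|>\ln T$ contribute negligibly to (17), and some $|y|\le\ln T$ has
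$$\mathbb P\{t_y\in[0,1)\}\ge cT^{-\theta}/\ln T.$$
On this event $I_y\ge-2$ on $[-T,T]$. We have $\operatorname{sign}(X+g_T)\ge\operatorname{sign}(X-y)$ for $t\ge M$, and the reverse inequality for $t\le-M$. So the path $X+g_T$ satisfies $I_0\ge-2-2M$ on $[-T,T]$. By (7) and scaling,
$$\Pi\big(T/(2+2M),s\big)\ge T^{-\theta-o(1)}.$$

*Upper bound on $\Pi$.* Suppose that $I_0\ge-1$ on $[-T,T]$ and that $\mathcal G_T$ holds. For $|y|\le1$, let $\tilde I_y$ be the integral for the path $\tilde X=X+\chi+g_T$. For $t\ge1$,
$$\tilde I_y(t)\ge I_0(t)-2+2\operatorname{Leb}\{t'\in[1,t]:X(t')<0\le\tilde X(t')-y\}.$$
For $M+2<t\le T$ there are three cases.

- If $X=-\frac12\ln T$ somewhere on $[M,t-2]$, the measure above is at least $2$. Then $\tilde I_y(t)\ge1>\tilde I_y(0)$.
- If $X>-\frac12\ln T$ on $[M,t-2]$, then $\tilde X>y$ on $[M,t]$. Hence $\tilde I_y(t)>\tilde I_y(M)$.
- If $X<-\frac12\ln T$ on $[M,t-2]$, then $X<0$ on $[M,t]$. Hence $-1\le I_0(t)\le2M-(1+s)(t-M)$, which forces $t\le KM$.

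Negative times are treated in the same way, by the symmetry $X(t)\to-X(-t)$, $s\to-s$, $y\to-y$. Thus, for every $|y|\le1$, all minimizers of $\tilde I_y$ lie in $[-KM,KM]$.

Summing (17) over unit intervals shows that some $|y|\le1$ has $\mathbb P\{|t_y|\le KM\}\le K'MT^{-\theta}$. Then (7) gives $\Pi(T,s)\le T^{-\theta+o(1)}$.

*The inequality.* The constraint in (3) is an increasing event for $t>0$ and a decreasing event for $t<0$. By (B), $\Pi$ is at most the product of their probabilities.

The first event implies $r_{av}(t)\ge s-2\eta$ for $1/\eta\le t\le T$. The second implies the same for the path $-X(-t)$, with $-s$ in place of $s$. Therefore $\Theta(p-\eta)+\Theta(1-p-\eta)\le\theta$. Letting $\eta\to0$ completes the proof of (iv).

### 4.5 Effects of discrete sampling

Let $0<p<1$, take $\eta>0$ small, and use (18) with $T=n$. Put $M'=(M+2)/\eta$.

On $\mathcal G_n$, for integers $M+1\le j\le n$, two implications hold. If $X(j)\ge0$, then $X+g_n\ge0$ throughout $[j-1,j]$. If $X\ge0$ anywhere on $[j-1,j]$, then $X(j)+g_n(j)\ge0$. The remaining indices change the occupation counts by at most $M+1$. Consequently, on $\mathcal G_n$:

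- If $X$ satisfies the constraint in (2), then $X+g_n\in E_{p-\eta}[\ln M',\ln n]$.
- If $X\ge0$ on $[1,M']$ and $X\in E_{p+\eta}[\ln M',\ln n]$, then $X+g_n$ satisfies the constraint in (2).

Since $Q(\ln M')=n^{-o(1)}$, (B) and (7) give
$$n^{-\Theta(p+\eta)-o(1)}\le P(n,s)\le n^{-\Theta(p-\eta)+o(1)}.$$
Continuity of $\Theta$ shows that $\theta_l(s)$ exists and equals $\Theta(p)$.

For $s=1$, use $Q(\ln n)\le P(n,1)\le P(n,s')$ and let $s'\to1$. The case $s=-1$ is trivial. This proves (i) and completes the proof of the theorem. ∎

## 5. Summary and discussions

The theorem gives the following predictions for the two mass transport mechanisms.

| Mechanism | $\theta_l(1)$ | Order of $\theta_l(1)-\theta_l(s)$ as $s\to1$ | Order of $\theta_l(s)$ as $s\to-1$ | Bound on $\theta_l(0)$ |
|---|---|---|---|---|
| Attachment–detachment | $3/4$ | $(1-s)^{1/4}$ | $(1+s)^{3/4}$ | $\le3/8$ |
| Step-edge diffusion | $7/8$ | $(1-s)^{1/8}$ | $(1+s)^{7/8}$ | $\le7/16$ |

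For $\beta=1/2$, which describes the spatial fluctuations of a step, the known solution [11] is $\theta_l(s)=\pi^{-1}\arcsin\sqrt{(1+s)/2}$. It agrees with the theorem and makes (iv) an equality.

For $\beta<1/2$, the independent-interval relations (1) would give $\theta-\theta_l(s)$ of order $(1-s)^{1-\beta}$. The true difference, of order $(1-s)^\beta$, is much larger. Both relations therefore fail near $s=1$, and the inequality in (iv) is strict there. Section 4.2 shows the origin of this cusp: allowing a fraction $\epsilon$ of time on the wrong side acts like lowering the barrier by an amount of order $\epsilon^\beta$.

The relation $\theta_l(s)/F(s)\to1-\beta$, the two-sided exponent and the bound in (iv) contain no adjustable parameters. They can be tested on line-scan data of the kind described in Ref. [3].

We have not obtained a closed form for $\theta_l(s)$ at intermediate $s$, and the amplitude of the cusp is only bounded above and below. Whether (iv) is strict for all $-1<s<1$ when $\beta<1/2$ also remains open. The results concern an infinite step and do not describe the crossover at the correlation time of a finite one.
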